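\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Id}{Id}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}_2\times\mathbb{Z}_2}

\newtheorem{theorem}{Theorem}
\newtheorem{pred}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the classification of generalized Wallach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
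We reprove Nikonorov's classification of simply connected generalized Wallach spaces, in its corrected form with four types, without using the classification of $\ZZ$-symmetric spaces. The classical groups are treated by linear algebra. For the exceptional groups, a trace identity and Cartan's list leave ten possibilities, and these are realized on spinors and $4$-forms.

\vspace{2mm}\noindent Key words and phrases: generalized Wallach space, symmetric space, commuting involutions, Killing form.
\end{abstract}

\maketitle

\section*{Introduction and the main result}

The aim of this paper is to deduce the list of generalized Wallach spaces directly from the theory of ordinary symmetric spaces. We first fix the terminology.

Throughout, $G$ is a compact connected semisimple Lie group acting almost effectively on $G/H$, and $\h\subset\g$ are the Lie algebras of $H\subset G$. We write $B$ for the Killing form of $\g$, put $\langle\cdot,\cdot\rangle=-B$, and let $\p=\h^{\perp}$. One calls $G/H$ a \emph{generalized Wallach space} if there is an orthogonal decomposition into irreducible $\Ad(H)$-modules
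\begin{equation}\label{def}
\p=\p_1\oplus\p_2\oplus\p_3\qquad\text{with}\qquad[\p_i,\p_i]\subset\h,\quad i=1,2,3.
\end{equation}
The class goes back to \cite{Nik00}. It is named after the positively curved flag manifolds $SU(3)/T^2$, $Sp(3)/Sp(1)^3$ and $F_4/Spin(8)$. For its Einstein metrics see \cite{Nik00,LNF,CKL,BF}.

Put $d_i=\dim\p_i$ and $\kk_i=\h\oplus\p_i$. With orthonormal bases $\{e_i^\alpha\}$ of the $\p_i$, define
$$
A=\sum_{\alpha,\beta,\delta}\big\langle[e_1^\alpha,e_2^\beta],e_3^\delta\big\rangle^2,\qquad a_i=\frac{A}{d_i}.
$$
When $G/H$ is simply connected, we may pass to the universal cover of $G$, and we always do so. The result to be proved is the following.

\begin{theorem}[Nikonorov \cite{Nik16,Nik21}]\label{main}
A simply connected space $G/H$ is a generalized Wallach space if and only if it is of one of the following types.

{\rm 1)} $G/H$ is a direct product of three irreducible symmetric spaces of compact type. Here $A=a_1=a_2=a_3=0$.

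{\rm 2)} $G$ is simple and $(\g,\h)$ is isomorphic to a pair in Table 1.

{\rm 3)} $G=F\times F\times F\times F$ and $H=\diag(F)$, where $F$ is simple. Up to order, $\p_1,\p_2,\p_3$ consist of the vectors $(X,X,-X,-X)$, $(X,-X,X,-X)$, $(X,-X,-X,X)$ with $X\in\f$. Here $a_1=a_2=a_3=1/4$.

{\rm 4)} $G=F\times F$ and $H=\diag(K)$, where $F$ is simple, $(F,K)$ is a symmetric pair, and $K$ is connected and either simple or one-dimensional. Here, up to order, $a_1=a_2=1/4$ and $a_3=\dim(F/K)/(4\dim K)$.
\end{theorem}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.4}
{\bf Table 1.} The pairs with simple $\g$. In lines 1--3, $k,l,m\ge1$ and $n=k+l+m$.\\
In line 1, $n\ne4$ and at most one of $k,l,m$ equals $2$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
N&$\g$&$\h$&$d_1,\ d_2,\ d_3$&$a_1,\ a_2,\ a_3$\\ \hline\hline
1&$so(n)$&$so(k)\oplus so(l)\oplus so(m)$&$kl,\ km,\ lm$&$\frac{m}{2(n-2)},\ \frac{l}{2(n-2)},\ \frac{k}{2(n-2)}$\\
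2&$su(n)$&$s(u(k)\oplus u(l)\oplus u(m))$&$2kl,\ 2km,\ 2lm$&$\frac{m}{2n},\ \frac{l}{2n},\ \frac{k}{2n}$\\
3&$sp(n)$&$sp(k)\oplus sp(l)\oplus sp(m)$&$4kl,\ 4km,\ 4lm$&$\frac{m}{2(n+1)},\ \frac{l}{2(n+1)},\ \frac{k}{2(n+1)}$\\
4&$su(2l)$, $l\ge2$&$u(l)$&$l(l-1),\ l(l+1),\ l^2-1$&$\frac{l+1}{4l},\ \frac{l-1}{4l},\ \frac14$\\
5&$so(2l)$, $l\ge4$&$u(1)\oplus u(l-1)$&$2l-2,\ 2l-2,\ (l-1)(l-2)$&$\frac{l-2}{4(l-1)},\ \frac{l-2}{4(l-1)},\ \frac1{2(l-1)}$\\ \hline
6&$e_6$&$su(4)\oplus2sp(1)\oplus\R$&16, 16, 24&$\frac14,\ \frac14,\ \frac16$\\
7&$e_6$&$so(8)\oplus\R^2$&16, 16, 16&$\frac16,\ \frac16,\ \frac16$\\
8&$e_6$&$sp(3)\oplus sp(1)$&14, 28, 12&$\frac14,\ \frac18,\ \frac7{24}$\\
9&$e_7$&$so(8)\oplus3sp(1)$&32, 32, 32&$\frac29,\ \frac29,\ \frac29$\\
10&$e_7$&$su(6)\oplus sp(1)\oplus\R$&30, 40, 24&$\frac29,\ \frac16,\ \frac5{18}$\\
11&$e_7$&$so(8)$&35, 35, 35&$\frac5{18},\ \frac5{18},\ \frac5{18}$\\
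12&$e_8$&$so(12)\oplus2sp(1)$&64, 64, 48&$\frac15,\ \frac15,\ \frac4{15}$\\
13&$e_8$&$so(8)\oplus so(8)$&64, 64, 64&$\frac4{15},\ \frac4{15},\ \frac4{15}$\\
14&$f_4$&$so(5)\oplus2sp(1)$&8, 8, 20&$\frac5{18},\ \frac5{18},\ \frac19$\\
15&$f_4$&$so(8)$&8, 8, 8&$\frac19,\ \frac19,\ \frac19$\\ \hline
\end{tabular}
\end{center}
\end{table}

The embeddings in Table 1 are those prescribed by \cite[Table 2]{Nik16}. Explicitly, they are as follows.
\begin{itemize}
\item In lines 1--3, $\h$ is block diagonal, and each $\kk_i$ is obtained by merging two blocks.
\item In line 4, $\h=\{\diag(X,\overline X)\mid X\in u(l)\}$, and the $\kk_i$ are $so(2l)$, $sp(l)$, $s(u(l)\oplus u(l))$.
\item In line 5, $\h$ is block diagonal in $u(l)\subset so(2l)$, and the $\kk_i$ are $u(l)$, $u(l)$, $so(2)\oplus so(2l-2)$.
\item In lines 6--15, the $\kk_i$ are symmetric subalgebras of codimensions $d_2+d_3$, $d_1+d_3$, $d_1+d_2$. The requirement that $\h$ be symmetric in $\kk_3$ determines the embedding up to an automorphism of $\g$.
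\end{itemize}

\begin{remark}
The statement in the 2014 version of \cite{Nik16} needs two repairs, both included above. First, it omits type 4), which was added in \cite{Nik21}. For example, $(SU(3)\times SU(3))/\diag(SO(3))$ is of none of the types 1)--3). Second, it allows two of $k,l,m$ to equal $2$ in line 1. But $\R^2\otimes\R^2$ is reducible under $so(2)\oplus so(2)$, so that $\p$ then has more than three irreducible summands.
\end{remark}

We know of two earlier proofs. Nikonorov \cite{Nik16} treats non-simple $G$ through the projections of $\h$ to the simple ideals of $\g$. For simple $G$ he inspects a table of 37 lines, taken from the classification of $\ZZ$-symmetric spaces by Bahturin--Goze \cite{BG}, Kollross \cite{Kol} and Huang--Yu \cite{HY}. Chen, Kang and Liang \cite{CKL} independently obtained the list for simple $G$ by extending involutions of $\kk_i$ to $\g$, one Dynkin diagram at a time.

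Our proof uses neither that classification nor that extension theory. Apart from textbook Lie theory, it needs only the facts (F1)--(F3) on ordinary symmetric pairs stated in Section \ref{exceptional}. The main point is to use the identity $2A=d_i(1-\gamma_i)$ of Lemma \ref{trace} \emph{before} the classification. This identity is known \cite[Section 4]{Nik16}, but there it serves to evaluate the $a_i$ once the list is available. For exceptional $\g$ it lets two involutions of different types determine the type of the third.

Several other ingredients are borrowed. The passage to commuting involutions is in \cite{Nik16,CKL}, and lifting involutions to the defining module is the usual method for classical algebras (cf.\ \cite{BG,HY}). The dimension count, the argument for $f_4$ in Lemma \ref{large}, and the use of the Chevalley involution for line 11 are found in \cite{Kol}. A general decomposition theory for $\ZZ$-symmetric spaces is developed in \cite{Mat}.

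Section \ref{prelim} contains three lemmas. Sections \ref{nonsimple}, \ref{classical} and \ref{exceptional} deal with non-simple, classical and exceptional $\g$ respectively, and the numbers $a_i$ are found in Section \ref{values}. {\bf Theorem \ref{main}} is the union of Propositions \ref{pnon}, \ref{pclass}, \ref{pexc} and that computation.

\section{The three involutions}\label{prelim}

As indices, $i,j,k$ always form a permutation of $1,2,3$. Since $G/H$ is simply connected, $H$ is connected, and irreducibility may be tested on $\h$. We call $(\g,\h)$ a \emph{Wallach pair} if $\h$ contains no non-zero ideal of $\g$ and \eqref{def} holds with irreducible $\h$-modules $\p_i$.

For such a pair, the invariance of $B$ shows that $[\p_i,\p_j]$ is orthogonal to $\h$, $\p_i$ and $\p_j$. Thus $[\p_i,\p_j]\subset\p_k$, and the map $\sigma_i$ equal to $\Id$ on $\kk_i$ and to $-\Id$ on $\p_j\oplus\p_k$ is an automorphism. We obtain a group
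$$
\Gamma=\{\Id,\sigma_1,\sigma_2,\sigma_3\}\cong\ZZ
$$
with joint eigenspaces $\h,\p_1,\p_2,\p_3$. Conversely, the joint eigenspaces of two commuting involutions satisfy the inclusions in \eqref{def}. Their common fixed algebra belongs to a closed connected subgroup $H$ of the simply connected group $G$, and $G/H$ is simply connected. It therefore suffices to classify Wallach pairs.

\begin{lem}\label{sub}
If a subspace of $\g$ is invariant under $\Gamma$ and $\ad\h$, then each $\p_i$ is contained in it or orthogonal to it.
\end{lem}

\begin{proof}
The subspace is the sum of its intersections with $\h,\p_1,\p_2,\p_3$, and $\p_i$ is irreducible.
\end{proof}

By Schur's lemma, the Killing form of $\kk_i$ restricts to $\gamma_iB$ on $\p_i$ for some number $\gamma_i$.

\begin{lem}\label{trace}
We have $2A=d_i(1-\gamma_i)$ for $i=1,2,3$.
\end{lem}

\begin{proof}
Write $d_i=-\sum_\alpha\trace(\ad e_i^\alpha)^2$. Each $\ad e_i^\alpha$ preserves $\kk_i$ and interchanges $\p_j$ and $\p_k$. The subspace $\kk_i$ contributes $\gamma_id_i$ to the sum, and each of $\p_j,\p_k$ contributes $A$.
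\end{proof}

\begin{lem}\label{centre}
Either $\h$ contains the centre of every $\kk_i$, or $(\g,\h)\cong(so(d+2),so(d))$ for some $d\ge1$.
\end{lem}

\begin{proof}
Suppose that the centre of $\kk_3$ is not in $\h$. By Lemma \ref{sub} it contains $\p_3$, so $\p_3=\R Z$ and $[\h,Z]=0$. The skew map $J=\ad Z\ne0$ kills $\kk_3$, commutes with $\ad\h$, and interchanges $\p_1$ and $\p_2$. By Schur's lemma $\p_2=J\p_1$, and we can scale $Z$ so that $J^2=-\Id$ on $\p_1$.

Let $(\cdot,\cdot)$ be the multiple of $B$ with $(Z,Z)=1$. For $X,Y\in\p_1$, invariance gives $[X,JY]=(X,Y)Z$. Applying $J$, we get $[JX,JY]=[X,Y]$. For $W\in\p_1$ the Jacobi identity now yields
$$
J[[X,Y],W]=[X,[Y,JW]]-[Y,[X,JW]]=J\big((X,W)Y-(Y,W)X\big).
$$
Hence $\ad\h$ induces all of $so(\p_1)$. An element of $\h$ that kills $\p_1$ kills $\p$, so the kernel of this action is an ideal of $\g$ and must vanish. Thus $\h=so(\p_1)$, and all brackets in $\g$ are determined by $d=d_1$. The same argument applies to $so(d+2)$ with blocks of sizes $d,1,1$, so the two pairs are isomorphic.
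\end{proof}

\section{The case of a non-simple group}\label{nonsimple}

\begin{pred}\label{pnon}
The Wallach pairs with non-simple $\g$ are exactly those of types {\rm 1), 3)} and {\rm 4)}.
\end{pred}

\begin{proof}
The group $\Gamma$ permutes the simple ideals of $\g$.

Suppose first that this action is not transitive. Then $\g$ is a sum of two non-zero $\Gamma$-invariant ideals. Neither lies in $\h$, so by Lemma \ref{sub} we may assume that one contains $\p_1$ and the other contains $\p_2$. Hence $A=0$, and so $[\p_i,\p_j]=0$ for all $i\ne j$. By the Jacobi identity, the subspaces $[\p_i,\p_i]\oplus\p_i$ are pairwise commuting ideals of $\g$. Their orthogonal complement is an ideal lying in $\h$, hence zero. So $(\g,\h)$ is a sum of three irreducible symmetric pairs, which is type 1). Conversely, every such sum is a Wallach pair.

If the action is transitive, there are four or two simple ideals. Let $\f$ be one of them. In the first case, identify $\g$ with $\f^4$ by
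$$
(X_0,X_1,X_2,X_3)\mapsto X_0+\sigma_1X_1+\sigma_2X_2+\sigma_3X_3 .
$$
Then $\Gamma$ permutes the coordinates, and its joint eigenspaces are those of type 3). Each $\p_i$ is the adjoint module of $\f$, so it is irreducible for every simple $\f$.

In the second case we may assume that $\sigma_3$ preserves $\f$. Identify $\g$ with $\f\oplus\f$ by $(X,Y)\mapsto X+\sigma_1Y$. Then $\sigma_1$ swaps the summands, and $\sigma_3=\theta\oplus\theta$ for an involution $\theta\ne\Id$ of $\f$. Let $\kk$ and $\m$ be the $(+1)$- and $(-1)$-eigenspaces of $\theta$. We get $\h=\diag(\kk)$ and
$$
\p_1=\{(X,X)\mid X\in\m\},\quad\p_2=\{(X,-X)\mid X\in\m\},\quad\p_3=\{(X,-X)\mid X\in\kk\}.
$$
The module $\m$ is irreducible because $\f$ is simple. The module $\p_3$ is irreducible exactly when $\kk$ is simple or one-dimensional. This is type 4).
\end{proof}

\section{The case of a classical group}\label{classical}

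\begin{pred}\label{pclass}
The Wallach pairs with classical simple $\g$ are exactly those in lines {\rm 1--5} of Table {\rm 1}.
\end{pred}

\begin{proof}
The pair $(so(d+2),so(d))$ is line 1 with $l=m=1$. By Lemma \ref{centre} we may therefore assume that
\begin{equation}\label{cen}
\text{the centre of each $\kk_i$ lies in $\h$.}
\end{equation}
In view of the low-rank isomorphisms, we may take $\g$ to be $so(n)$ with $n\ge7$, or $sp(n)$ or $su(n)$ with $n\ge2$. Let $V=\R^n$, $\mathbb H^n$ or $\C^n$ be the defining module.

\smallskip
{\bf Lifting $\Gamma$ for $so(n)$ and $sp(n)$.} Every automorphism is conjugation by an element of $O(n)$ or $Sp(n)$, unique up to sign, unless $\g=so(8)$. For $so(8)$, the image of $\Gamma$ in the outer automorphism group $S_3$ has order at most $2$, so a conjugate of $\Gamma$ is induced by $O(8)$. We can thus write $\sigma_i=\Ad T_i$ with $T_3=T_1T_2$ and $T_i^2=\pm1$.

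The $T_i$ commute. This is clear if all three squares equal $1$. If $T_i^2=-1$, then $T_i$ is skew and central in $\kk_i$, so it lies in $\h$ by \eqref{cen} and commutes with the other two. It follows that $T_1^2T_2^2T_3^2=1$. After renumbering, one of the following holds:
\begin{itemize}
\item[(a)] $T_1^2=T_2^2=T_3^2=1$;
\item[(b)] $T_1^2=T_2^2=-1$ and $T_3^2=1$.
\end{itemize}

{\bf Lifting $\Gamma$ for $su(n)$.} Inner automorphisms are induced by unitary maps of $V$, and outer ones by antiunitary maps. At least one $\sigma_i$ is inner, say $\sigma_3=\Ad T_3$, and we scale $T_3$ so that $T_3^2=1$. Let $V_\pm$ be its eigenspaces. The centre of $\kk_3$ is spanned by an element $Z$ that acts on $V_+$ and $V_-$ by imaginary scalars of opposite signs. Write $\sigma_1=\Ad T_1$ and put $T_2=T_1T_3$. By \eqref{cen}, $T_1$ commutes with $Z$.

If $\sigma_1$ is inner, then $T_1$ commutes with $T_3$. Scaling $T_1$ so that $T_1^2=1$, we are in case (a). Otherwise $n\ge3$ and $T_1$ is antilinear, so
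\begin{itemize}
\item[(c)] $T_1$ is antiunitary and interchanges $V_+$ and $V_-$.
\end{itemize}

{\bf Case (a).} Let $V_0,\dots,V_3$ be the joint eigenspaces, numbered so that $T_i$ fixes $V_0\oplus V_i$. For $\alpha\ne\beta$, let $W_{\alpha\beta}\subset\g$ be the off-diagonal block joining $V_\alpha$ and $V_\beta$. Then $\h$ is block diagonal and $\p_i=W_{0i}\oplus W_{jk}$. If no $V_\alpha$ is zero, the $\p_i$ are reducible. If two are zero, some $\p_i$ vanishes. So there are exactly three blocks, and the $\p_i$ are isotropy modules of Grassmannians. These are irreducible, with the single exception of $\R^2\otimes\R^2$. Conversely, any three blocks define such $T_i$. This gives lines 1--3.

\smallskip
{\bf Case (b).} Here $T_1$ is a complex structure on both eigenspaces $V_\pm\ne0$ of $T_3$. Thus $\kk_3=\g_+\oplus\g_-$, where $\g_\pm$ is $so(V_\pm)$ or $sp(V_\pm)$, and $\h=u(p)\oplus u(q)$ with $u(p)\subset\g_+$ and $u(q)\subset\g_-$. Since $\p_3$ is irreducible, one of these two inclusions is an equality. This happens only for $u(1)=so(2)$, and we arrive at line 5. Conversely, in line 5 the modules $\p_1,\p_2,\p_3$ are the irreducible isotropy modules of $\C P^{l-1}$, $\C P^{l-1}$ and $SO(2l-2)/U(l-1)$.

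\smallskip
{\bf Case (c).} Now $n=2l$ with $l\ge2$. The scalar $T_1^2$ commutes with the antilinear map $T_1$, so it equals $\pm1$. Since $T_1$ and $T_3$ anticommute, $T_2^2=-T_1^2$, and we may assume $T_1^2=1$. In a suitable unitary basis, $T_3(x,y)=(x,-y)$ and $T_1(x,y)=(\overline y,\overline x)$, which is line 4. Conversely, in line 4 the modules $\p_1,\p_2,\p_3$ are the irreducible isotropy modules of $SO(2l)/U(l)$ and $Sp(l)/U(l)$, and the adjoint module $su(l)$.
\end{proof}

\section{The case of an exceptional group}\label{exceptional}

We use three standard facts about a symmetric subalgebra $\kk$ of an exceptional compact simple Lie algebra $\g$. Let $\m=\kk^\perp$ and $c=\dim\m$.

\smallskip
{\bf (F1)} (Cartan's classification \cite[Ch.~X]{Hel}.) Up to automorphisms of $\g$, the subalgebra $\kk$ is determined by $c$. For $g_2$ one has $c=8$. In the other cases $\kk=\s\oplus\z$ as in Table 2, where $\s$ is the simple summand written first and $\z$ is $0$, $\R$ or $sp(1)$. The last column lists the codimensions of all symmetric subalgebras of $\s$. Each codimension determines the subalgebra up to an automorphism of $\s$.

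\smallskip
{\bf (F2)} (\cite{Dyn}.) Each $\s$ in Table 2 has Dynkin index $1$ in $\g$. Equivalently, its Killing form is $\frac{h^\vee(\s)}{h^\vee(\g)}B|_\s$, where $h^\vee$ is the dual Coxeter number. We put $b=h^\vee(\g)-h^\vee(\s)$.

\smallskip
{\bf (F3)} (\cite[\S8.11]{Wolf}, \cite{Adams}.) Let $\Delta$ denote the spin module of $so(9)$, or a half-spin module of $so(r)$ for even $r$. For $\kk=so(9)$, $so(12)\oplus sp(1)$ and $so(16)$, the module $\m^\C$ is $\Delta$, $\Delta\otimes\C^2$ and $\Delta$ respectively. For $\kk=so(10)\oplus\R$, the module $\m$ is $\Delta$ regarded as a real space, with $\R$ acting by imaginary scalars, not all zero. For $\kk=su(8)$ and $sp(4)$, the module $\m^\C$ is $\Lambda^4\C^8$ and its primitive part $\Lambda^4_0\C^8$ respectively.

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.2}
{\bf Table 2.} Symmetric subalgebras of $f_4$, $e_6$, $e_7$, $e_8$.
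\begin{center}
\begin{tabular}{|c|c|c|c|l|}
\hline
$\g$&$\kk=\s\oplus\z$&$c$&$b$&codimensions in $\s$\\ \hline\hline
$f_4$&$so(9)$&16&$9-7=2$&8, 14, 18, 20\\
&$sp(3)\oplus sp(1)$&28&$9-4=5$&8, 12\\ \hline
$e_6$&$f_4$&26&$12-9=3$&16, 28\\
&$so(10)\oplus\R$&32&$12-8=4$&9, 16, 20, 21, 24, 25\\
&$su(6)\oplus sp(1)$&40&$12-6=6$&10, 14, 16, 18, 20\\
&$sp(4)$&42&$12-5=7$&12, 16, 20\\ \hline
$e_7$&$e_6\oplus\R$&54&$18-12=6$&26, 32, 40, 42\\
&$so(12)\oplus sp(1)$&64&$18-10=8$&11, 20, 27, 30, 32, 35, 36\\
&$su(8)$&70&$18-8=10$&14, 24, 27, 30, 32, 35\\ \hline
$e_8$&$e_7\oplus sp(1)$&112&$30-18=12$&54, 64, 70\\
&$so(16)$&128&$30-14=16$&15, 28, 39, 48, 55, 56, 60, 63, 64\\ \hline
\end{tabular}
\end{center}
\end{table}

Let $(\g,\h)$ be a Wallach pair, and let $\s_i,\z_i,c_i,b_i$ be the data of $\kk_i$. Counting dimensions,
\begin{equation}\label{dim}
c_i=d_j+d_k,\qquad 2d_i=c_j+c_k-c_i .
\end{equation}

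\begin{lem}\label{large}
The algebra $\g$ is not $g_2$. Moreover, $\p_i\subset\s_i$ and $\z_i\subset\h$ for all $i$.
\end{lem}

\begin{proof}
For $g_2$, \eqref{dim} gives $d_i=4$ and $\dim\h=2$. Then $\h$ is abelian, so its irreducible real modules have dimension at most $2$, a contradiction.

For the other algebras, the ideals $\s_i$ and $\z_i$ are $\Gamma$-invariant. By Lemma \ref{sub}, one of them contains $\p_i$, and the other lies in $\h$. Suppose that $\p_i\subset\z_i$. Then $c_j+c_k-c_i=2d_i\le6$. By Table 2 this forces $\g=f_4$ and $(c_i,c_j,c_k)=(28,16,16)$. In this case $\h$ has the ideal $\s_i=sp(3)$. But $\h$ is also symmetric of codimension $d_j=14$ in $so(9)$, so $\h=so(7)\oplus so(2)$, a contradiction.
\end{proof}

It follows that $d_i$ occurs in the last column of Table 2, in the row of $\kk_i$. Furthermore, (F2) gives $1-\gamma_i=b_i/h^\vee(\g)$, and Lemma \ref{trace} becomes
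\begin{equation}\label{key}
b_1d_1=b_2d_2=b_3d_3=2h^\vee(\g)A .
\end{equation}

\begin{lem}\label{ten}
Up to order, $(c_1,c_2,c_3)$ is one of the ten triples in Table {\rm 3}.
\end{lem}

\begin{proof}
Number the modules so that $c_1\le c_2\le c_3$, and suppose first that $c_1<c_3$. By \eqref{dim}, $d_1+d_3=c_2$ and $d_1-d_3=c_3-c_1$. Together with $b_1d_1=b_3d_3$, this gives
$$
c_2=(c_3-c_1)\,\frac{b_3+b_1}{b_3-b_1}.
$$
There are eleven choices of two rows of Table 2 with the same $\g$, and the formula gives:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|cccccc|ccc|c}
&f_4&\multicolumn{6}{c|}{e_6}&\multicolumn{3}{c|}{e_7}&e_8\\ \hline
c_1&16&26&26&26&32&32&40&54&54&64&112\\
c_3&28&32&40&42&40&42&42&64&70&70&128\\ \hline
c_2&\mathbf{28}&42&42&\mathbf{40}&\mathbf{40}&110/3&26&70&\mathbf{64}&54&\mathbf{112}
\end{array}
$$
Only the five bold values are integers between $c_1$ and $c_3$. They give lines 14, 8, 6, 10 and 12.

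Now suppose that $c_1=c_2=c_3=c$. Then $d_i=c/2$, and this number occurs in the last column of Table 2 only for $\s=so(9)$, $so(10)$, $su(6)$, $so(12)$, $su(8)$ and $so(16)$. For $\s=su(6)$ we would have $\h=so(6)\oplus sp(1)$. The unique three-dimensional ideal of $\h$ would then equal $\z_i$ for every $i$. It would commute with $\p$ and hence be an ideal of $\g$, which is impossible. The other five cases give lines 15, 7, 9, 11 and 13.
\end{proof}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.2}
{\bf Table 3.} The ten triples, numbered and ordered as in Table 1.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
N&$\g$&$c_1,\ c_2,\ c_3$&$\s_3$&$d_3$&$\h\cap\s_3$\\ \hline\hline
6&$e_6$&40, 40, 32&$so(10)$&24&$so(4)\oplus so(6)$\\
7&$e_6$&32, 32, 32&$so(10)$&16&$so(8)\oplus so(2)$\\
8&$e_6$&40, 26, 42&$sp(4)$&12&$sp(1)\oplus sp(3)$\\
9&$e_7$&64, 64, 64&$so(12)$&32&$so(4)\oplus so(8)$\\
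10&$e_7$&64, 54, 70&$su(8)$&24&$s(u(2)\oplus u(6))$\\
11&$e_7$&70, 70, 70&$su(8)$&35&$so(8)$\\
12&$e_8$&112, 112, 128&$so(16)$&48&$so(4)\oplus so(12)$\\
13&$e_8$&128, 128, 128&$so(16)$&64&$so(8)\oplus so(8)$\\
14&$f_4$&28, 28, 16&$so(9)$&20&$so(4)\oplus so(5)$\\
15&$f_4$&16, 16, 16&$so(9)$&8&$so(8)\oplus so(1)$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{pred}\label{pexc}
Each triple in Table {\rm 3} belongs to exactly one Wallach pair, up to isomorphism. These pairs are lines {\rm 6--15} of Table {\rm 1}.
\end{pred}

\begin{proof}
{\bf Uniqueness.} By (F1) and \eqref{dim}, the triple determines $\kk_3$, all the $d_i$, and the type of $\h\cap\s_3$, as recorded in Table 3. This subalgebra is the stabilizer of an orthogonal splitting of the defining module of $\s_3$ or, in line 11, of a real structure on $\C^8$. It is therefore unique up to inner automorphisms of $\s_3$. These extend to $\g$ and fix $\z_3$. So $\h=(\h\cap\s_3)\oplus\z_3$ is unique up to an automorphism of $\g$, and it is the algebra in Table 1.

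The same argument covers any symmetric subalgebra of $\kk_3$ isomorphic to $\h$, because such a subalgebra contains $\z_3$. Indeed, $\z_3\ne0$ only in lines 6 and 7, where $\h$ has full rank, and in line 9, where $\h$ is semisimple.

\smallskip
{\bf Existence.} Let $\sigma_3$ be the involution with fixed algebra $\kk_3$, and let $\m=\kk_3^\perp$. We need an involution $\sigma_1$ that commutes with $\sigma_3$, has fixed algebra $\h$ in $\kk_3$, and has irreducible eigenspaces $\p_1,\p_2$ in $\m$. The module $\p_3$ is then irreducible because $\s_3$ is simple.

Except in line 11, we take $\sigma_1=\Ad t$, where $t$ is an element of order two in the simply connected group with Lie algebra $\s_3$. Such a $\sigma_1$ commutes with $\sigma_3$ and fixes $\z_3$.

\smallskip
\emph{Lines 6, 7, 9 and 12--15.} Here $\s_3=so(r)$ and $\h\cap\s_3=so(q)\oplus so(r-q)$ with $q=4$ or $8$. Let $t=v_1\cdots v_q\in Spin(r)$ be the Clifford product of $q$ orthonormal vectors. Since $4$ divides $q$, we have $t^2=1$, and $t$ covers $\diag(-\Id_q,\Id_{r-q})$. Under $so(q)\oplus so(r-q)$,
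$$
\Delta=(\Delta_q^+\otimes\Delta')\oplus(\Delta_q^-\otimes\Delta''),
$$
where $\Delta_q^\pm$ are the half-spin modules of $so(q)$, and $\Delta',\Delta''$ are spin or half-spin modules of $so(r-q)$. The two summands are irreducible, have equal dimension, and are the eigenspaces of $t$. By (F3), for $\g\ne e_6$ the modules $\p_1^\C$ and $\p_2^\C$ are irreducible. For $e_6$, the modules $\p_1$ and $\p_2$ are irreducible over $\C$. They are irreducible over $\R$ as well, since $\z_3\subset\h$ supplies the complex structure.

\smallskip
\emph{Lines 8 and 10.} Let $t$ act on $\C^8=\C^2\oplus\C^6$ as $(-\Id,\Id)$. Its $(+1)$- and $(-1)$-eigenspaces in $\Lambda^4\C^8$ are
$$
\Lambda^4\C^6\oplus(\Lambda^2\C^2\otimes\Lambda^2\C^6)\qquad\text{and}\qquad\C^2\otimes\Lambda^3\C^6 .
$$
In line 10 the second is irreducible, of dimension $40$. The first consists of two irreducible modules of dimension $15$, on which the centre of $\h$ acts with opposite non-zero weights. Complex conjugation interchanges them, so $\p_1$ is irreducible over $\R$.

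In line 8 we have $\Lambda^4\C^6\cong\Lambda^2\C^6$, and $\Lambda_0^4\C^8$ is obtained by removing $\Lambda^2\C^8=\C\oplus\Lambda^2\C^6\oplus(\C^2\otimes\C^6)$. What remains is $\Lambda_0^2\C^6$ and $\C^2\otimes\Lambda_0^3\C^6$. These are irreducible, of dimensions $14$ and $28$.

\smallskip
\emph{Line 11.} A Cartan subalgebra of $su(8)$ is also one of $e_7$. Let $\sigma_1$ be a Chevalley involution, which acts as $-\Id$ on this Cartan subalgebra and interchanges the root spaces of $\alpha$ and $-\alpha$. Since $\sigma_3$ acts on these two spaces by the same sign, $\sigma_1$ commutes with $\sigma_3$. There are $28$ pairs $\pm\alpha$ in $su(8)$ and $35$ in $\m$. Hence $\dim\h=28$ and $d_1=d_2=d_3=35$, and $\h=so(8)$ by (F1). Under $so(8)$, the module $\Lambda^4\C^8$ is the sum of two irreducible modules of dimension $35$, the self-dual and the anti-self-dual forms. So $\p_1$ and $\p_2$ are irreducible.
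\end{proof}

\section{The values of $a_1$, $a_2$, $a_3$}\label{values}

Lemma \ref{trace} says that $a_i=(1-\gamma_i)/2$. As $a_id_i=A$, it is enough to know $\gamma_1$. For type 1) we have already seen that $A=0$. For types 3) and 4), the $\kk_1$-module $\g$ is the sum of two copies of the adjoint module, so $\gamma_1=1/2$ and $a_1=1/4$. The stated values follow from the dimensions of the $\p_i$ in the proof of Proposition \ref{pnon}.

The Killing forms of $so(n)$, $su(n)$ and $sp(n)$ are $n-2$, $2n$ and $2n+2$ times the trace form of the defining complex module. In lines 1--5 this gives, respectively,
$$
\gamma_1=\frac{k+l-2}{n-2},\qquad\frac{k+l}{n},\qquad\frac{k+l+1}{n+1},\qquad\frac{l-1}{2l},\qquad\frac{l}{2(l-1)}.
$$
In lines 6--15, \eqref{key} gives $a_i=b_i/(2h^\vee(\g))$, which can be read from Tables 2 and 3. This yields the last column of Table 1 and completes the proof of Theorem \ref{main}.

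\end{document}
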